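# Analytical ground-state phase diagram of Rashba-coupled bilayer Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-component Bose-Einstein condensate (BEC) in a bilayer, where Raman transitions and laser-assisted tunneling generate a Rashba-type spin-orbit coupling (SOC). Its phase diagram has so far been obtained from simulations and trial states. We derive it in closed form for weak interactions, minimizing the Gross-Pitaevskii energy of the homogeneous gas over all wave functions. The solution covers any strengths of the two laser couplings and any ratio of the repulsive interactions. For symmetric coupling the brick-wall lattice requires a miscible gas and a coupling below $0.82$ recoil energies. Elsewhere it is replaced by an oblique standing wave or a spin-polarized stripe. At strong coupling the minimum over arbitrary superpositions on the Rashba ring is attained by one or two plane waves. Their direction turns continuously with the density and reaches the previously known phases at explicit thresholds. We also find a range of finite couplings in which a plane wave is the exact mean-field ground state, with no assumption of weak interactions.

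## I. Introduction

Laser-induced SOC gives a Bose gas several degenerate dispersion minima, and the interactions decide which of them are occupied. For the one-dimensional SOC realized in Ref. [2], this competition produces stripe, plane-wave and zero-momentum phases [3]. For Rashba SOC the minima form a ring, on which plane-wave and stripe states compete [4,5]. Such a ring can be approached by coupling several atomic states cyclically, although it remains corrugated at finite laser power [6].

Bilayers supply the additional states without using short-lived hyperfine levels. Sun *et al.* [7] studied a bilayer with four dispersion minima and found stripes and a fractionalized skyrmion lattice. Other bilayer condensates were examined in Refs. [8,9]. Su *et al.* [1] showed that two layers and two spin states can implement the four-state ring scheme of Ref. [6]. Their simulations of a trapped gas gave four phases: two plane-wave phases (PW-I and PW-II), a brick-wall lattice (BW) and a standing wave (SW). The strong-coupling phases were explained by comparing two trial states on an ideal ring.

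That analysis does not exclude other superpositions, and it gives no formula for the boundaries that depend on the laser coupling. It also omits the corrugation from the variational energy, although at low density the corrugation exceeds the interaction energy.

Here we solve the weak-interaction problem for the model of Ref. [1] without an ansatz. We obtain the phase boundaries explicitly and find three phases absent from its diagram: a tilted standing wave, a tilted plane wave and a spin-polarized stripe. We also prove that PW-II is an exact ground state in a region of finite coupling and density.

Section II treats the single-particle problem. Section III presents the ground states, and Sec. IV discusses their signatures and the limits of the results. The minimizations are carried out in Appendixes A and B. Appendix C proves that no other wave function has a lower energy to leading order.

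## II. Bilayer BEC in the laser field

### A. Single-particle Hamiltonian

Energies and momenta are measured in recoil units. Let $\sigma_i$ and $\tau_i$ be Pauli matrices for the spin and the layer, and put $p=k_x+k_y$, $q=k_x-k_y$. The Hamiltonian of Ref. [1] is

$$
H=1+k^2+h,\qquad h=-p\tau_z+q\sigma_z-\Omega\sigma_y\tau_z+J\tau_x, \tag{1}
$$

where $\Omega>0$ is the Raman coupling and $J>0$ the tunneling. Conjugation by $\sigma_y$ reverses $q$, and conjugation by $\sigma_z\tau_x$ reverses $p$.

### B. Single-particle dispersion

Squaring $h$ gives $h^2=2K+2N$, with

$$
K=k^2+\tfrac12(\Omega^2+J^2),\qquad N=-pq\,\sigma_z\tau_z+p\Omega\,\sigma_y+qJ\,\sigma_z\tau_x .
$$

The three terms of $N$ anticommute. With $U=p^2+J^2$ and $U'=q^2+\Omega^2$, one has $N^2=a^2=UU'-\Omega^2J^2$. The lowest branch is therefore [1]

$$
E=1+k^2-\varepsilon,\qquad \varepsilon=\sqrt{2K+2a}. \tag{2}
$$

Since $a$ is strictly concave in $(U,U')$, $E$ is strictly convex in $(p^2,q^2)$. Its minima thus form a single set $(\pm p,\pm q)$, which is not the origin. Moreover,

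$$
\frac{\partial E}{\partial (p^2)}-\frac{\partial E}{\partial (q^2)}=\frac{U-U'}{2a\varepsilon}. \tag{3}
$$

A minimum with $pq\neq0$ has $U=U'$ and $\varepsilon=2a$, so that

$$
4a^3(a-1)=\Omega^2J^2,\qquad p^2=2a^2-a-J^2,\qquad q^2=2a^2-a-\Omega^2. \tag{4}
$$

There are four minima when the last two expressions are positive. Otherwise there are two, with $p=0$ for $J>\Omega$ and $q=0$ for $\Omega>J$.

For $\Omega=J$ there are always four minima, at $\pm k_0\mathbf e_x$ and $\pm k_0\mathbf e_y$, where

$$
\Omega^2=\frac{2k_0^3(1-k_0)}{(2k_0-1)^2},\qquad a=\frac{k_0^2}{2k_0-1}. \tag{5}
$$

As $\Omega$ grows, $k_0$ decreases from $1$ to $1/2$.

To describe strong coupling, let $\Omega\to\infty$ at fixed $\Delta=\Omega^2-J^2$, and write $(p,q)=\sqrt2\,k(\cos\vartheta,\sin\vartheta)$. The diagonals $\mathbf e_x\pm\mathbf e_y$ correspond to $\vartheta=0$ and $\pi/2$. Then

$$
a^2=K^2-\Omega^2J^2-(k^2\cos2\vartheta-\Delta/2)^2 .
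$$

Dropping the last term gives an isotropic lower bound $\bar E(k)$ on $E$, which tends to $(k-\tfrac12)^2$ plus a constant. On the ring $k=1/2$ the difference $E-\bar E$ is, to leading order,

$$
V(\vartheta)=\frac{(\cos2\vartheta-2\Delta)^2}{32\Omega^2}. \tag{6}
$$

In this limit the low-energy states lie in the lower doublet of $\tau_x-\sigma_y\tau_z$. On it $\lambda_1=\sigma_y$ and $\lambda_2=\sigma_z\tau_x$ act as Pauli matrices, and projection gives

$$
\tau_z\to\lambda_1/\sqrt2,\qquad \sigma_z\to-\lambda_2/\sqrt2,\qquad \sigma_z\tau_z\to0. \tag{7}
$$

## III. Mean-field ground states

### A. Gross-Pitaevskii energy functional

Atoms in the same layer interact with strength $g>0$ for equal spins and $g'\ge0$ for opposite spins. With $[X]=\psi^\dagger X\psi$, $c_0=g+g'$ and $c_2=g-g'$, the interaction energy density is

$$
W=\frac{c_0}{8}\left([1]^2+[\tau_z]^2\right)+\frac{c_2}{8}\left([\sigma_z]^2+[\sigma_z\tau_z]^2\right). \tag{8}
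$$

At chemical potential $E_0+\nu$ the grand potential is

$$
\mathcal G=\int d^2r\,\left\{\psi^\dagger(H-E_0-\nu)\psi+W\right\}.
$$

The pressure $P(\nu)$ is the limit as $L\to\infty$ of $\sup(-\mathcal G)/L^2$, taken over all $\psi$ supported in a square of side $L$.

Weak interactions correspond to $\nu\to0$, or $gn\ll1$ for the total density $n$. We distinguish two regimes.

- **Regime I.** $\Omega$ and $J$ are fixed, and $E_0=\min E$.
- **Regime II.** $\Omega\to\infty$ with $\Delta$ fixed and $\nu\Omega^2$ bounded away from zero, and $E_0=\min\bar E$.

Consider finite superpositions of lowest-band states,

$$
\psi=\sqrt n\sum_jz_j\chi_je^{i\mathbf k_j\cdot\mathbf r},\qquad w_j=|z_j|^2,\qquad\sum_jw_j=1. \tag{9}
$$

In regime I the $\mathbf k_j$ are the minima and we set $V_j=0$. In regime II they are arbitrary points of the ring, $\chi_j$ are the limiting spinors, and $V_j=V(\vartheta_j)$. Let $n^2F(z)$ be the spatial mean of $W$. Appendix C proves that

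$$
P(\nu)=P_0+o(\nu^2),\qquad P_0=\sup\Big\{\nu n-n\sum_jw_jV_j-n^2F(z)\Big\}. \tag{10}
$$

Thus modulated, aperiodic and phase-separated states cannot improve on Eq. (9) at leading order. In Secs. III B and III C, "ground state" means a state attaining $P_0$.

### B. Phases at fixed laser coupling

Label four minima as $\mathbf k_{1,2,3,4}=(p,q),(p,-q),(-p,q),(-p,-q)$, with $p,q\ge0$, and define

$$
\begin{gathered}
m=\frac{pq}{a},\quad A=\frac{p\Omega}{a},\quad A'=\frac{qJ}{a},\quad
B=\frac{\Omega(a+p^2)}{a\varepsilon},\quad B'=\frac{J(a+q^2)}{a\varepsilon},\\
C=\frac{\Omega Jq}{a\varepsilon},\quad C'=\frac{\Omega Jp}{a\varepsilon}.
\end{gathered} \tag{11}
$$

Appendix A shows that the minimum $F_*$ of $F$ is the smallest of the following five values. In each state the occupied modes have equal weights.

| State | Modes | $8F$ |
|---|---|---|
| Plane wave (PW) | 1 | $c_0(1+p^2)+c_2(q^2+m^2)$ |
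| Layer-polarized stripe (LS) | 1, 2 | $c_0[1+p^2+(A^2+B^2)/2]$ |
| Spin-polarized stripe (PS) | 1, 3 | $c_0(1+A'^2/2)+c_2(q^2+B'^2/2)$ |
| Standing wave (SW) | 1, 4 | $c_0(1+C^2/2)+c_2(m^2+C'^2/2)$ |
| Brick wall (BW) | all | $c_0+\frac14(c_0C^2+c_2C'^2)+\frac12\min\{c_0A^2+c_2B'^2,\ c_0(B^2+A'^2)\}$ |

If there are only two minima, $F_*=\min(F_{\rm PW},F_{\rm SW})$. By Eq. (10), $P=\nu^2/4F_*+o(\nu^2)$, so the ground-state energy density is $E_0n+F_*n^2+o(n^2)$ for every $\Omega$, $J$ and $g'/g$.

For $\Omega=J$, Eq. (5) gives $p=q=k_0$, $m=2k_0-1$ and $C=C'=1-k_0$. The squares of $A,A',B,B'$ all equal $2k_0(1-k_0)$. Consequently

$$
\begin{aligned}
8(F_{\rm PW}-F_{\rm SW})&=g\,[2k_0^2-(1-k_0)^2]>0,\\
8(F_{\rm LS}-F_{\rm PS})&=2g'k_0\ge0,\\
8(F_{\rm PS}-F_{\rm SW})&=(1-k_0)(3k_0-1)(2g-g'),\\
8(F_{\rm BW}-F_{\rm SW})&=\tfrac12g(1-k_0)(5k_0-1)-(g-g')(2k_0-1)^2 .
\end{aligned} \tag{12}
$$

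Three phases remain.

*BW phase.* The lattice is the ground state for

$$
\frac{g'}{g}<\gamma_c=1-\frac{(1-k_0)(5k_0-1)}{2(2k_0-1)^2}. \tag{13}
$$

At small coupling $\gamma_c\simeq1-\Omega^2$. It vanishes at $k_0=(7+\sqrt{10})/13$, where $\Omega\simeq0.81$. For $g'=0.9g$ the lattice ends at $\Omega\simeq0.30$. PW-I is the $\Omega\to0$ limit of this state, with no transition in between.

*Oblique SW phase.* For $\gamma_c<g'/g<2$ the atoms occupy $\pm k_0\mathbf e_x$ or $\pm k_0\mathbf e_y$. These momenta make an angle of $45^\circ$ with those of the SW phase of Ref. [1]. This phase includes $g'=g$ at every coupling.

*PS phase.* For $g'>2g$ two perpendicular momenta are occupied. The layers are equally populated on average, and the spin polarization per atom has magnitude $k_0$. The boundary $g'=2g$ is independent of the coupling. A stripe with non-opposite momenta also occurs in the different bilayer of Ref. [7].

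#### Asymmetric coupling

When only two minima exist and $\Omega>J$, one has $q=m=C=0$ and $C'<p$, so SW is always the ground state. For $J>\Omega$ one has $p=m=C'=0$ and $C^2=1-q^2$. The plane wave is then the ground state if $2c_2q^2<c_0(1-q^2)$, and SW is the ground state otherwise.

### C. Phases on the corrugated Rashba ring

In regime II any number of modes may be occupied. Put $u=\sin^2\vartheta$ and $v(u)=16V/n$, which is quadratic in $u$. Appendix B proves that the minimum of $16F+\sum_jw_jv(u_j)$ over all superpositions is

$$
e_*=\min_{0\le u\le1}\left\{v(u)+\min\left[\,3g+3g'-2g'u,\ \ \tfrac12(5g+3g')+\min(g',2g)\,u\,\right]\right\}. \tag{14}
$$

This holds for every $\Delta$ and $g'/g$. The first entry belongs to a plane wave. The second belongs to an equal-weight stripe, which is SW (angles $\vartheta,\vartheta+\pi$) for $g'\le2g$ and PS (angles $\vartheta,\pi-\vartheta$) for $g'>2g$.

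For $\Omega=J$ one has $v=(1-2u)^2/(2n\Omega^2)$. Define $\Lambda=g'n\Omega^2$ and

$$
R(\Lambda)=\begin{cases}3\Lambda/4,&\Lambda\le1,\\ 2-\Lambda/4-1/\Lambda,&1\le\Lambda\le2,\\ 1,&\Lambda\ge2.\end{cases}
$$

Minimizing the two quadratics in Eq. (14) and comparing them gives the following diagram.

| Phase | Region for $g'\le2g$ | Region for $g'>2g$ | $\cos2\vartheta$ |
|---|---|---|---|
| SW | $g/g'>R(\Lambda)$ | none | $\min(1,\Lambda/2)$ |
| PW | $g/g'<R(\Lambda)$ | $c_0n\Omega^2>1$ | $-\min(1,\Lambda)$ |
| PS | none | $c_0n\Omega^2<1$ | $gn\Omega^2$ |

The table compares uniform phases at equal density. The change from a stripe to PW is of first order, and the maximization over $n$ in Eq. (10) supplies the usual Maxwell construction around it.

*Tilted SW phase.* As $\Lambda\to0$ the table joins the results of Sec. III B. For $g'<g$ the two momenta turn continuously toward the diagonal as the density rises, and they lock to it at

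$$
g'n\Omega^2=2. \tag{15}
$$

Only above this threshold is the SW state of Ref. [1] the ground state. Below it, the angle to the diagonal opens as a square root, $\vartheta\simeq\frac12\sqrt{2-\Lambda}$.

*Tilted PW phase.* The plane wave coincides with PW-II for $\Lambda\ge1$. For $g'>4g/3$ it also exists at $\Lambda<1$, where it points away from the diagonal. At large $\Lambda$ the boundary is $g'=g$, as found variationally in Ref. [1].

### D. Exact plane-wave ground state

We now allow any density. Let $g'\ge g$ and $J>1$, and put $q_J=(1+\sqrt{1+8J^2})/4J$. We show that PW-II minimizes the full energy at mean density $n$ whenever

$$
\Omega\le\sqrt{J^2-q_J^2}+\tfrac14(g'-g)\,n\sqrt{1-q_J^2}. \tag{16}
$$

For $q_J\le q<1$ define

$$
r=\sqrt{1-q^2},\qquad \Omega'=r(J+q)/q .
$$

The sum $\Omega'+|c_2|nr/4$ runs continuously from the right-hand side of Eq. (16) to zero. We may therefore choose $q$ so that it equals $\Omega$.

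The dispersion with couplings $(\Omega',J)$ is stationary at $(0,q)$. There

$$
U-U'=\frac{(J+q)\,[J(2q^2-1)-q]}{q^2}\ge0 .
$$

By Eq. (3) and convexity, this point is a global minimum. Its spinor has $\langle\tau_z\rangle=\langle\sigma_z\tau_z\rangle=0$, $\langle\sigma_z\rangle=-q$ and $\langle\sigma_y\tau_z\rangle=r$; see Eq. (A1).

In each layer the length of the spin-density vector equals the density. Hence, for any $\psi$,

$$
[\sigma_z]^2+[\sigma_z\tau_z]^2\le[1]^2+[\tau_z]^2-[\sigma_y\tau_z]^2 .
$$

Because $c_2\le0$, Eq. (8) gives

$$
W\ge\frac g4[1]^2+\frac{|c_2|}{8}[\sigma_y\tau_z]^2
\ge\frac g4[1]^2+\frac{|c_2|}{8}\left(2nr[\sigma_y\tau_z]-n^2r^2\right).
$$

The linear term changes $\Omega$ into $\Omega'$ in Eq. (1). The plane wave at $(0,q)$ minimizes the resulting single-particle energy and the mean of $[1]^2$. It also saturates both inequalities, which proves the claim.

For $\Omega=J=2$, Eq. (16) holds when $(g'-g)n\ge1.39$. For $\Omega=J\gg1$ the sufficient value falls as $\sqrt2/\Omega$.

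## IV. Discussion and conclusion

We have obtained the weak-interaction phase diagram of the bilayer condensate analytically, with lower bounds valid for all wave functions. The SW and PW-II phases of Ref. [1] are recovered when the interaction overcomes the corrugation of the ring. At lower density, oblique and tilted stripes separate them from the brick-wall lattice.

The most direct signature is the time-of-flight image of a miscible gas at strong coupling. Its two condensate momenta should rotate by $45^\circ$ as the density increases, following $\cos2\vartheta=g'n\Omega^2/2$. For $\Omega=J=5E_{\rm rec}$, Eq. (15) places the end of the rotation at $g'n\simeq0.08E_{\rm rec}$.

All results concern the homogeneous mean-field theory. Those of Secs. III B and III C are asymptotic in $gn$, so they do not contradict the trapped, finite-interaction simulations of Ref. [1]. Equation (16) is exact but only sufficient. The rest of the diagram for $gn\gtrsim1$ is not determined here.

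## Appendix A: Minimization for isolated minima

### 1. Interaction energy

The projector on the lowest-band spinor $\chi$ is $\frac14(1+N/a)(1-h/\varepsilon)$. Multiplication gives

$$
hN=q(p^2+J^2)\sigma_z-p(q^2+\Omega^2)\tau_z-p^2\Omega\,\sigma_y\tau_z+q^2J\tau_x+\Omega J(q\sigma_x\tau_y+p\sigma_y\tau_x).
$$

At a minimum, the Hellmann-Feynman theorem fixes $\langle\tau_z\rangle$ and $\langle\sigma_z\rangle$. The other averages are read off the projector:

$$
\begin{gathered}
\langle\tau_z\rangle=p,\quad\langle\sigma_z\rangle=-q,\quad\langle\sigma_z\tau_z\rangle=-m,\quad
\langle\sigma_y\rangle=A,\quad\langle\sigma_z\tau_x\rangle=A',\\
\langle\sigma_y\tau_z\rangle=B,\quad\langle\tau_x\rangle=-B',\quad
\langle\sigma_x\tau_y\rangle=-C,\quad\langle\sigma_y\tau_x\rangle=-C'.
\end{gathered} \tag{A1}
$$

The remaining six Pauli products have zero average.

Take the spinors at the four minima to be $\chi$, $\sigma_y\chi$, $\sigma_z\tau_x\chi$ and $\sigma_z\tau_x\sigma_y\chi$. Summing the squared Fourier coefficients of the densities in Eq. (8) yields

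$$
\begin{aligned}
8F={}&c_0\left[1+p^2(w_1+w_2-w_3-w_4)^2\right]\\
&+c_2\left[q^2(w_1-w_2+w_3-w_4)^2+m^2(w_1-w_2-w_3+w_4)^2\right]\\
&+2c_0A^2|z_2^*z_1+z_4^*z_3|^2+2c_0B^2|z_2^*z_1-z_4^*z_3|^2\\
&+2c_0A'^2|z_3^*z_1-z_4^*z_2|^2+2c_2B'^2|z_3^*z_1+z_4^*z_2|^2\\
&+2(c_0C^2+c_2C'^2)(w_1w_4+w_2w_3).
\end{aligned} \tag{A2}
$$

This gives the table of Sec. III B. With only two minima, set $z_2=z_3=0$. Then $F$ is affine in $w_1w_4$, and its minimum is PW or SW.

### 2. Completeness of the five states

The phases enter Eq. (A2) only through ${\rm Re}(z_1z_4z_2^*z_3^*)$. After optimizing them,

$$
F-F_{\rm PW}=\alpha(w_1w_2+w_3w_4)+\beta(w_1w_3+w_2w_4)+\gamma(w_1w_4+w_2w_3)-2D\Pi,
$$

where $\Pi=\sqrt{w_1w_2w_3w_4}$ and $D\ge0$. A functional of this form also arises in Ref. [7].

Suppose first that $\alpha,\beta,\gamma\ge0$. Each bracket is at least $2\Pi$, so

$$
F-F_{\rm PW}\ge16\Pi\,(F_{\rm BW}-F_{\rm PW}).
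$$

Since $0\le16\Pi\le1$, the minimum is PW or BW.

Otherwise, relabel the modes so that $\gamma<0$ and $\alpha\ge\beta$. Put $s=w_1+w_4$, $t=w_2+w_3$, $d=w_1-w_4$ and $d'=w_2-w_3$. The three brackets equal $(st+dd')/2$, $(st-dd')/2$ and $(1-2st-d^2-d'^2)/4$. We use $d^2+d'^2\ge2|dd'|$ and

$$
4\Pi=\sqrt{(s^2-d^2)(t^2-d'^2)}\le st-|dd'|
$$

to obtain

$$
F-F_{\rm PW}\ge\frac\gamma4+\frac{\alpha+\beta-\gamma-D}{2}\,st+\frac{\beta-\alpha-\gamma+D}{2}\,|dd'| .
$$

The right-hand side is affine on the triangle $0\le|dd'|\le st\le1/4$. Its values at the vertices are $\gamma/4$, $(\alpha+\beta+\gamma-D)/8$ and $\beta/4$. These are attained by an equal-weight pair, by BW, and by another equal-weight pair. The list of five states is therefore complete.

## Appendix B: Minimization on the ring

### 1. Interaction energy

Let $(\psi_+,\psi_-)$ be the doublet components in the basis where $\lambda_{1,2}$ have the standard form. Equations (7) and (8) give

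$$
16W=g|\psi_+^2-\psi_-^2|^2+(g+2g')|\psi_+^2+\psi_-^2|^2+(2g+g')|2\psi_+\psi_-|^2 .
$$

Write this as $|\Phi(\psi,\psi)|^2$, with $\Phi$ symmetric and bilinear. The ring spinors are $\chi_\vartheta=(e^{-i\vartheta/2},e^{i\vartheta/2})/\sqrt2$. With $c=\cos\vartheta$, $s=\sin\vartheta$ and $\Gamma=4g+3g'$,

$$
|\Phi(\chi_\vartheta,\chi_{\vartheta'})|^2=\tfrac12(\Gamma+Q),\qquad Q(\vartheta,\vartheta')=(2g+3g')cc'+(2g-g')ss' .
$$

For equal angles this is $f=3g+3g'-2g'u$. For opposite momenta it is $\bar f=g+2g'u$. Note that $f+\bar f=\Gamma$ and $f-\bar f=Q(\vartheta,\vartheta)$.

A nonzero vector is the sum of at most one unordered pair of points on the ring. Different pairs therefore interfere only at zero total momentum. Label the diameters of the ring by $d$, with weights $w,\bar w$ at their two ends. Then

$$
16F=\Gamma+\sum_{j,l}w_jw_lQ_{jl}-\sum_jw_j^2f_j+2\sum_{d<d'}{\rm Re}\,\zeta_d^\dagger\zeta_{d'}, \tag{B1}
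$$

where $\zeta_d$ is the zero-momentum pair amplitude and $|\zeta_d|^2=4w\bar w\bar f_d$.

Equation (B1) gives $f$ for a plane wave and $\Gamma-f/2$ for SW. For PS it gives $\Gamma-f/2-(g'-2g)u$. These are the entries of Eq. (14), so $e_*$ is attained. (PS degenerates at $u=1$, but the plane wave is lower there.)

For the lower bound, define

$$
T=\Gamma-e_*+v,\qquad b=T-\bar f,\qquad \xi=T-f/2-(g'-2g)_+u,
$$

where $x_+=\max(x,0)$. By the definition of $e_*$, both $b$ and $\xi$ are nonnegative on $0\le u\le1$.

On each diameter put $y=|w-\bar w|$ and $o=2\sqrt{w\bar w}$, and let $\vartheta_d$ point to the heavier end. We have

$$
(w+\bar w)^2=y^2+o^2,\qquad w^2+\bar w^2=y^2+o^2/2,\qquad
2|\zeta_d||\zeta_{d'}|\le o_do_{d'}(T_d+T_{d'}).
$$

By the Cauchy-Schwarz inequality, the product of the total weights of two diameters is at least $y_dy_{d'}+o_do_{d'}$. Writing $\sum_jw_jT_j=(\sum_lw_l)(\sum_jw_jT_j)$, we find

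$$
16F+\sum_jw_jv_j-e_*\ge\sum_do_d^2\,(T_d-f_d/2)+\mathcal C(y),
$$

$$
\mathcal C(y)=\sum_db_dy_d^2+\sum_{d<d'}(T_d+T_{d'}+2Q_{dd'})\,y_dy_{d'} .
$$

The first sum is nonnegative. It remains to prove that $\mathcal C\ge0$ for all $y_d\ge0$.

### 2. Reduction to two directions

We use the weight-shifting argument of Motzkin and Straus [10]. Among the minimizers of $\mathcal C$ on the simplex $\sum y_d=1$, choose one with the fewest nonzero entries.

Transferring weight between two occupied directions changes $\mathcal C$ quadratically, with leading coefficient $-(\bar f+\bar f'+2Q)$. If this were nonpositive, one entry could be removed without raising $\mathcal C$. Every occupied pair therefore satisfies

$$
g\,[1+2\cos(\vartheta-\vartheta')]+g'\,[3cc'+s^2+s'^2-ss']<0. \tag{B2}
$$

Suppose three directions are occupied. Two of them have $cc'\ge0$. For this pair the second bracket is nonnegative, so $\cos(\vartheta-\vartheta')<-\frac12$. It follows that $ss'<-\frac12$ and $\cos(\vartheta+\vartheta')>\frac12$. Hence

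$$
S\equiv s^2+s'^2=1-\cos(\vartheta+\vartheta')\cos(\vartheta-\vartheta')>\tfrac54,\qquad (s+s')^2<S-1 .
$$

Now sum Eq. (B2) over the three pairs. The first brackets add up to $(\sum c)^2+(\sum s)^2\ge0$. If $s''$ belongs to the third direction, then $\frac12(\sum s)^2\le(s+s')^2+s''^2$. The second brackets thus add up to

$$
\tfrac32\Big(\sum c\Big)^2-\tfrac92+4\sum s^2-\tfrac12\Big(\sum s\Big)^2>3S-\tfrac72>0 .
$$

This contradicts Eq. (B2), so at most two directions are occupied.

### 3. Two directions

For one direction, $\mathcal C=by^2\ge0$. For two,

$$
\mathcal C\ge yy'\left(T+T'+2Q+2\sqrt{bb'}\right).
$$

Here $Q\ge-\tilde Q$, where $\tilde Q=(2g+3g')|cc'|+|2g-g'||ss'|$. At equal angles $\tilde Q=T+b-2\xi$. Completing the squares in $\tilde Q$ shows that the bracket is at least

$$
2\xi+2\xi'+(2g+3g')(|c|-|c'|)^2-(\sqrt b-\sqrt{b'})^2. \tag{B3}
$$

The functions $b$ and $\xi$ are quadratics in $u$ with the same leading coefficient $\omega>0$. Let $\varphi$ be either of them, with its minimum on $[0,1]$ at $u_\varphi$. Then $\varphi=|X_\varphi|^2$, where

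$$
X_\varphi=\left(\sqrt{\varphi(u_\varphi)},\ \sqrt\omega\,(u-u_\varphi),\ \sqrt{\kappa_\varphi}\,|s|,\ \sqrt{\tilde\kappa_\varphi}\,|c|\right),
$$

$$
\kappa_\varphi=\big(\partial_u\varphi|_{u=0}\big)_+,\qquad \tilde\kappa_\varphi=\big(-\partial_u\varphi|_{u=1}\big)_+ .
$$

The difference $\xi-b$ is affine, with slope between $0$ and $3g'$. Thus $\kappa_b\le\kappa_\xi$ and $\tilde\kappa_b\le\tilde\kappa_\xi+3g'$. The triangle inequality now gives

$$
\begin{aligned}
(\sqrt b-\sqrt{b'})^2&\le|X_b-X_b'|^2\le|X_\xi-X_\xi'|^2+3g'(|c|-|c'|)^2\\
&\le2\xi+2\xi'+3g'(|c|-|c'|)^2 .
\end{aligned}
$$

So expression (B3) is nonnegative, and Eq. (14) follows.

## Appendix C: Reduction of the full functional

We prove Eq. (10). Cutting off the superpositions (9) at the boundary of a large square gives $P\ge P_0-o(\nu^2)$. In regime II one uses the exact eigenstates at the radius minimizing $\bar E$.

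For the opposite inequality we introduce small numbers $\eta,\delta$ and large integers $M,M'$. The limits are taken in the order $\nu\to0$, $\delta\to0$, $M'\to\infty$, $M\to\infty$, $\eta\to0$. Below, $C$ denotes constants independent of these five parameters.

### 1. Localization

Choose a partition of unity $\sum_i\theta_i^2=1$ on a square grid of spacing $\ell=\nu^{-3/4}$. Each $\theta_i$ is supported in a square of side $(1+\eta)\ell$, and $|\nabla\theta_i|\le C/\eta\ell$.

The IMS localization formula [11] reads

$$
\langle\psi|H|\psi\rangle=\sum_i\langle\theta_i\psi|H|\theta_i\psi\rangle-\int\sum_i|\nabla\theta_i|^2|\psi|^2 .
$$

Its error only shifts $\nu$ by $O(\nu^{3/2}/\eta^2)=o(\nu)$. Also $\sum_iW(\theta_i\psi)\le W(\psi)$. It therefore suffices to bound $\mathcal G$ per unit area on a torus of side $(1+\eta)\ell$, at the cost of a factor $(1+\eta)^2$.

On this torus put $\psi=\sqrt\nu\,\phi$, and let an overline denote the spatial mean. Then

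$$
\frac{\mathcal G}{\nu^2\,{\rm area}}=\nu^{-1}\overline{\phi^\dagger(H-E_0)\phi}-(1+o(1))\overline{|\phi|^2}+\overline{W(\phi)} .
$$

Only states with $\mathcal G\le0$ matter. Since $H\ge E_0$ and $W\ge g|\phi|^4/8$, they satisfy

$$
\overline{|\phi|^4}\le C,\qquad\overline{\phi^\dagger(H-E_0)\phi}\le C\nu .
$$

### 2. Projection on the low-energy modes

Keep only the lowest-band modes within $\delta$ of the minima, or of the ring. On the discarded modes $H-E_0\ge c_\delta(1+k^2)$, with $c_\delta>0$. This bound is uniform in regime II. Indeed, $H-E_0\ge k^2-2k-C$, and at bounded $k$ the two lower bands converge uniformly to $(k\mp\frac12)^2$ while the others diverge.

The discarded part thus has squared $H^1$ norm $O(\nu\ell^2)$. The Sobolev inequality $\|\cdot\|_4\le C\|\cdot\|_{H^1}$ is uniform on large tori. It bounds the mean fourth power of this part by $O(\nu^2\ell^2)=O(\nu^{1/2})$. Removing it changes the last two terms of the functional by $o(1)$ and lowers the first.

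In regime I we now drop the first term. In regime II we replace it by the bounded multiplier $V(\vartheta)/\nu$, losing at most $C\delta+o(1)$.

### 3. Separation into arcs

In regime I the spectrum already consists of separated discs. In regime II we cut gaps in the ring.

Take $MM'$ equally spaced lines through the origin. Around each line choose a smooth strip multiplier $Z_i$, equal to one near the line. Let the strips be narrow enough to be disjoint for $k>1/4$. Each $Z_i$ is a convolution with a measure of uniformly bounded mass.

Compose the $Z_i$ with a fixed smooth cutoff that equals one near the ring and vanishes for $k\le1/4$. The resulting map $\phi\mapsto(Z_i\phi)_i$ is bounded from $L^2$ to $\ell^2(L^2)$ and from $L^\infty$ to $\ell^\infty(L^\infty)$. Riesz-Thorin interpolation gives

$$
\sum_i\overline{|Z_i\phi|^4}\le C .
$$

Divide the lines into $M'$ families of $M$ equally spaced lines. One family contributes at most $C/M'$ to this sum. Subtracting its strips changes $\phi$ by at most $CM/M'^{1/4}$ in the mean $L^4$ norm, which is negligible. The remaining spectrum lies in $2M$ separated arcs, symmetric under $\mathbf k\to-\mathbf k$.

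### 4. Pointwise bound

Write $\phi=\sum_j\phi_j$, with one term for each disc or arc. Write also $W(\phi)=|\Psi(\phi,\phi)|^2$, with $\Psi$ symmetric and bilinear.

For small $\delta$, products belonging to different unordered pairs $\{j,l\}$ have disjoint spectra, unless both pairs are antipodal. This is the orthogonality used by Fefferman and Córdoba for multipliers near a circle [12]. It gives $\overline W=\overline{\mathcal W}$, where

$$
\mathcal W=\sum_j|\Psi(\phi_j,\phi_j)|^2+4\!\!\sum_{\substack{j<l\\ \text{not antipodal}}}\!\!|\Psi(\phi_j,\phi_l)|^2+4\Big|\!\!\sum_{\substack{j<l\\ \text{antipodal}}}\!\!\Psi(\phi_j,\phi_l)\Big|^2 .
$$

Put $\rho=\sum_j|\phi_j|^2$. Keeping only the equal-spin terms in the first two sums gives $\mathcal W\ge g\rho^2/16$. The Cauchy-Schwarz inequality gives $\mathcal W\le C\rho^2$. Being a quartic form, $\mathcal W$ is therefore Lipschitz on sets of bounded $\rho$, uniformly in $M$.

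Replace $V$ on each arc by its central value, with a relative-energy error $O(1/M)$. We must bound the mean of

$$
\mathcal I(\mathbf r)=\mathcal W+\sum_j(V_j/\nu-1)|\phi_j|^2 .
$$

Decompose $\phi_j=z_j(\mathbf r)\chi_j+\phi_j^\perp$, where $\chi_j$ is the spinor of Eq. (9) at the center of the disc or arc. By Parseval's identity, the mean of $\sum_j|\phi_j^\perp|^2$ is at most $C(\delta^2+M^{-2})+o(1)$.

If all $\phi_j^\perp$ vanish at a point, $\mathcal I$ there is the rescaled grand-potential density of a superposition (9). It is then at least $-P_0/\nu^2$. In general, $\mathcal I\ge0$ when $\rho\ge16/g$, and the Lipschitz bound applies otherwise. Hence at every point

$$
\mathcal I\ge-\frac{P_0}{\nu^2}-C\Big(\sum_j|\phi_j^\perp|^2\Big)^{1/2}.
$$

Averaging and taking the limits in the stated order gives $P\le P_0+o(\nu^2)$, which completes the proof of Eq. (10).
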